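\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3.1cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZZp}{\mathbb{Z}_{\mathrm{prim}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

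\begin{document}

\title[Growth exponents for biprojective hypersurfaces]{Sharper growth exponents for biprojective\\ hypersurfaces of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the bounds of Browning and Verzobio for the number of rational points of bounded height, outside a thin set, on diagonal hypersurfaces in $\PP^3\times\PP^3$ and $\PP^3\times\PP^2$. Their exponents $44/25$ and $18/17$ are replaced by $12/7$ and $23/22$. The new tools are a fourth moment estimate and a bound for diagonal cubic surfaces that profits from a square factor in one coefficient.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $a,b\in\{1,2,3\}$ and nonzero integers $c_1,\dots,c_4$ with no common factor. The equation
\begin{equation}\label{eq:Z}
c_1x_1^ay_1^b+c_2x_2^ay_2^b+c_3x_3^ay_3^b+c_4x_4^ay_4^b=0
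\end{equation}
cuts out a Fano fivefold $Z\subset\PP^3\times\PP^3$. We represent its rational points by pairs of primitive integer vectors $(\x,\y)$ and give them the anticanonical height $H(x,y)=|\x|^{4-a}|\y|^{4-b}$. For a set $U$ of rational points we write
\[
N(U,B)=\#\{(x,y)\in U:H(x,y)\leq B\}.
\]
Manin's conjecture~\cite{FMT} leads one to expect \emph{linear growth}, meaning that $N(U,B)\ll_{\ve,Z}B^{1+\ve}$ when $U$ is the complement of a suitable thin set (see~\cite[\S3.1]{Serre} for this notion).

Asymptotic formulae are known in bidegree $(1,1)$, by work of Spencer~\cite{Spencer}, and in bidegree $(1,2)$, by work of Browning and Heath-Brown~\cite{BHB}. Bidegree $(1,3)$ is the example with which Batyrev and Tschinkel~\cite{BT} showed that the exceptional set in Manin's conjecture can be Zariski dense. Browning and Verzobio~\cite[Theorem~1.1]{BV} recently gave upper bounds in all nine cases, uniformly in the coefficients. They obtained linear growth for $a,b\leq2$, the exponent $12/7$ in bidegrees $(1,3)$ and $(3,3)$, and the larger exponent $44/25$ in bidegree $(2,3)$. Our first result brings the last case into line with the other two.

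\begin{theorem}\label{thm:five}
Let $a,b\in\{1,2,3\}$. There is a thin set $W\subset Z(\QQ)$ whose complement $U$ satisfies
\[
N(U,B)\ll_\ve B^{\gamma_{a,b}+\ve}
\]
for every $\ve>0$, with $\gamma_{a,b}$ as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
a\backslash b&1&2&3\\\hline
1&1&1&\frac{12}{7}\\
2&1&1&\frac{12}{7}\\
3&\frac{12}{7}&\frac{12}{7}&\frac{12}{7}
\end{array}
\]
\end{theorem}

The new entries are $\gamma_{2,3}$ and $\gamma_{3,2}$. We use the same thin set as~\cite{BV}, and the implied constant is again independent of $c_1,\dots,c_4$. The number $12/7$ is Salberger's exponent~\cite{Sal15} for the points off the lines on a single cubic surface. Thus the whole fivefold now obeys the bound that Salberger's theorem gives for one of its cubic fibres. For this thin set, any smaller exponent would improve on his theorem for all fibres that meet $U$.

\medskip

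We turn to the smooth Fano fourfold $Z'\subset\PP^3\times\PP^2$ with equation
\begin{equation}\label{eq:Z'}
\ell_1(\y)x_1^2+\ell_2(\y)x_2^2+\ell_3(\y)x_3^2+\ell_4(\y)x_4^2=0.
\end{equation}
Here $\ell_1,\dots,\ell_4\in\ZZ[y_1,y_2,y_3]$ are linear forms, no three of which are linearly dependent. The anticanonical height is now $|\x|^2|\y|^2$, and $N(U',B)$ is defined with respect to it for $U'\subset Z'(\QQ)$. This variety lies between the quadric bundles over $\PP^1$ treated by Bonolis, Browning and Huang~\cite{BBH} and the quadric bundle over $\PP^3$ treated in~\cite{BHB}. Browning and Verzobio~\cite[Theorem~1.2]{BV} obtained the exponent $18/17$ for it.

\begin{theorem}\label{thm:four}
There is a thin set $W'\subset Z'(\QQ)$ whose complement $U'$ satisfies
\[
N(U',B)\ll_{\ve,Z'}B^{\frac{23}{22}+\ve}
\]
for every $\ve>0$.
\end{theorem}

The gain comes from a mean value estimate. Let $J(X,Y)$ be the number of solutions of
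\begin{equation}\label{eq:system}
z_1+z_2=z_3+z_4,\qquad z_1x_1^2+z_2x_2^2=z_3x_3^2+z_4x_4^2
\end{equation}
in positive integers $x_i\leq X$ and $z_i\leq Y$.

\begin{theorem}\label{thm:moment}
Let $\ve>0$ and $1\leq Y\leq X$. Then $J(X,Y)\ll_\ve X^{3+\ve}Y$.
\end{theorem}

The two fibrations of $Z'$ used in~\cite{BV} produce the terms $X^4$ and $X^{4/3}Y^3$ when $|\x|\leq X$ and $|\y|\leq Y$. The quantity $X^3Y$ is smaller than both for $Y<X<Y^{6/5}$, and this range contains the worst case $X=Y^{9/8}$ of their argument. Diagonal solutions give $J(X,Y)\gg X^2Y^2$, so Theorem~\ref{thm:moment} is sharp up to $X^\ve$ when $X=Y$. The bound $J(X,Y)\ll_\ve X^{2+\ve}Y^2$ for all $Y\leq X$ would yield linear growth for $Z'$ by the argument of Section~\ref{sec:four}. We have not been able to prove this, and Theorem~\ref{thm:four} falls short of the conjectured exponent~$1$.

\medskip

Theorem~\ref{thm:five} rests on an estimate for the cubic surface $S\subset\PP^3$ given by
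\[
A_1y_1^3+A_2y_2^3+A_3y_3^3+A_4y_4^3=0,
\]
where $A_1,\dots,A_4$ are nonzero integers. Let $N(S,B)$ count its rational points of height at most $B$.

\begin{theorem}\label{thm:cubic}
Assume that no line on $S$ is defined over $\QQ$. Let $d$ be a positive integer with $d^2\mid A_4$ and $\gcd(d,3A_1A_2A_3)=1$. Then, for every $\ve>0$,
\[
N(S,B)\ll_\ve B^\ve\left(\frac{B^{\frac{12}{7}}}{d^{\frac57}}+B^{\frac43}+dB^{\frac23}\right).
\]
\end{theorem}

The case $d=1$ is contained in Salberger's theorem. The closest earlier estimate that improves with the coefficients is~\cite[Lemma~5.1]{BV}, which draws on work of Walsh~\cite{Walsh}. Its leading term is $B^{12/7}M^{-4/21}$, where $M=\max|A_i|$ and the $A_i$ have no common factor. In our application $M$ is typically of order $d^2$, so a saving of $d^{8/21}$ in the leading term is replaced by one of $d^{15/21}$.

\subsection*{Outline of the paper}

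Theorem~\ref{thm:moment} is proved in Sections~\ref{sec:prelim} and~\ref{sec:moment}. We first confine $x_1,\dots,x_4$ to a common interval of length about $Y$. For this we use the interpolation argument known as flat decoupling (compare~\cite{TVV,DGW}). In such an interval we can afford one solution $\z$ for each $\x$. What remains is to control the multiples of unusually short solutions, and we do so by induction on the size of $\z$.

Section~\ref{sec:cubic} contains the proof of Theorem~\ref{thm:cubic}. Reduction modulo $d^2$ places $(y_1,y_2,y_3)$ in one of about $d$ lattices of index $d^3$. On each lattice we run Heath-Brown's $p$-adic determinant method~\cite{HB}, with monomials chosen so that the size of $y_4$ is immaterial. Two ideas there are Salberger's: the divisibility estimate behind the exponent $12/7$~\cite{Sal15}, and the device of changing the auxiliary modulus one prime at a time~\cite{Sal23}. We prove the versions that we need.

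Theorems~\ref{thm:five} and~\ref{thm:four} are deduced in Sections~\ref{sec:five} and~\ref{sec:four}. In the ranges where they suffice we use three estimates from~\cite{BV}, which are recalled in Lemmas~\ref{lem:hua} and~\ref{lem:fibres}.

\subsection*{Notation}
We write $|\cdot|$ for the supremum norm, $e(t)=\exp(2\pi it)$ and $\TT=\RR/\ZZ$. The relation $z\sim V$ means $V\leq z<2V$. We use the divisor bound $\tau(n)\ll_\ve n^\ve$ freely, and we redefine $\ve$ at the end of a proof when convenient.

\section{The fourth moment: preliminaries}\label{sec:prelim}

In this section and the next, $X\geq2$ is a power of $2$, and $L,V$ denote powers of $2$ in $[1,X]$. Let $\cI_L$ be the family of intervals of integers $(jL,(j+1)L]\cap\ZZ$ with $0\leq j<X/L$. For such an interval $I$ we put
\[
f_{I,V}(\alpha,\beta)=\sum_{x\in I}\sum_{z\sim V}e\bigl(z(\alpha x^2+\beta)\bigr).
\]
Norms are taken over $\TT^2$, so that $\|f_{I,V}\|_4^4$ counts the solutions of \eqref{eq:system} with $x_i\in I$ and $z_i\sim V$.

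\begin{lemma}\label{lem:flat}
Let $V\leq L$ and $I\in\cI_L$. Then
\[
\|f_{I,V}\|_4^4\ll\left(\frac LV\right)^2\sum_{\substack{I'\in\cI_V\\ I'\subset I}}\|f_{I',V}\|_4^4.
\]
\end{lemma}

\begin{proof}
Write $I_j=(jV,(j+1)V]\cap\ZZ$, and let $j$ run over the set $\mathcal J$ of the $k=L/V$ indices with $I_j\subset I$. Fix smooth functions $w_1,w_2:\RR\to[0,1]$, supported in $[\frac12,3]$ and $[-4,4]$ respectively, such that $w_1=1$ on $[1,2]$ and $w_2=1$ on $[0,2]$. Define
\[
m_j(z,n)=w_1\left(\frac zV\right)w_2\left(\frac{n-j^2V^2z}{(2j+1)V^3}\right),\qquad
K_j(\alpha,\beta)=\sum_{z,n\in\ZZ}m_j(z,n)e(n\alpha+z\beta).
\]
We record three properties of these kernels.

First, $m_j(z,zx^2)=1$ for $x\in I_j$ and $z\sim V$. Hence $K_j*f_{I_j,V}=f_{I_j,V}$.

Second, we have $\|K_j\|_1\ll1$. Indeed,
\[
K_j(\alpha,\beta)=\sum_{z}w_1\left(\frac zV\right)e\bigl(z(\beta+j^2V^2\alpha)\bigr)\cdot\sum_{t}w_2\left(\frac{t}{(2j+1)V^3}\right)e(t\alpha),
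\]
and Poisson summation gives $\int_\TT|\sum_tw_i(t/R)e(t\theta)|\dd\theta\leq\int_\RR|\widehat w_i|$ for every $R>0$. The claim follows on integrating over $\beta$ first.

Third, for given $(z,n)$ there are $O(1)$ indices $j$ with $m_j(z,n)\neq0$. Such an index forces $z\geq V/2$ and
\[
\left|\frac{n}{zV^2}-j^2\right|\leq8(2j+1).
\]
If this holds for both $j$ and $j'>j$, then $j'^2-j^2\leq16(j+j'+1)$, whence $j'-j\leq32$.

Now consider the linear map $(g_j)_{j\in\mathcal J}\mapsto\sum_jK_j*g_j$ from $L^p(\mathcal J\times\TT^2)$ to $L^p(\TT^2)$, where $\mathcal J$ carries the counting measure. Its norm is $O(k)$ for $p=\infty$ by the second property. Its norm is $O(1)$ for $p=2$ by the third property and Parseval's identity. By the Riesz--Thorin theorem its norm is $O(k^{1/2})$ for $p=4$. We finish by taking $g_j=f_{I_j,V}$.
\end{proof}

For a vector $\x$ of four positive integers, let
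\[
\Lambda_\x=\left\{\z\in\ZZ^4:\sum_{i=1}^4z_i=\sum_{i=1}^4z_ix_i^2=0\right\}.
\]
We call $\x$ \emph{constant} if $x_1=\dots=x_4$. Otherwise $\Lambda_\x$ is a lattice of rank $2$.

\begin{lemma}\label{lem:det}
Let $I\in\cI_V$ and $\ve>0$. Then
\[
\sum_{\substack{\x\in I^4\\ \x\text{ not constant}}}\frac1{\det\Lambda_\x}\ll_\ve X^\ve V^2.
\]
\end{lemma}

\begin{proof}
Put $q_i=x_i^2-x_4^2$. Forgetting $z_4$ maps $\Lambda_\x$ bijectively onto the lattice of integer solutions of $q_1z_1+q_2z_2+q_3z_3=0$, and does not increase the determinant. Hence
\[
\det\Lambda_\x\geq\frac{\max|q_i|}{\gcd(q_1,q_2,q_3)}.
\]
By symmetry we may suppose that the maximum is $|q_3|\neq0$. Fix $x_3$, $x_4$ and $g=\gcd(q_1,q_2,q_3)$, which is a divisor of $q_3$. For $i=1,2$ we have $(x_i-x_4)^2\leq|q_i|\leq|q_3|$. Moreover $g=g'g''$ with $g'\mid x_i-x_4$ and $g''\mid x_i+x_4$, and one of $g',g''$ is at least $\sqrt g$. The number of possible $x_i$ is therefore at most
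\[
\tau(g)\left(1+2\sqrt{|q_3|/g}\right)\leq3\tau(g)\sqrt{|q_3|/g}.
\]
Each of the $V^2$ pairs $(x_3,x_4)$ thus contributes $O(\sum_{g\mid q_3}\tau(g)^2)=O_\ve(X^\ve)$.
\end{proof}

\section{The fourth moment: conclusion}\label{sec:moment}

For real $R$ with $1\leq R\leq X$, define
\[
M(R)=\max_{V\leq R}\ \max_{I\in\cI_V}\frac{\|f_{I,V}\|_4^4}{V^4},
\]
and put $M(R)=0$ for $R<1$. This is a nondecreasing function. By Lemma~\ref{lem:flat} we have $\|f_{I,V}\|_4^4\ll L^3VM(V)$ whenever $I\in\cI_L$ and $V\leq L$. Summing a geometric series, we deduce that
\begin{equation}\label{eq:sum}
\Bigl(\sum_{V\leq R}\|f_{I,V}\|_4\Bigr)^4\ll L^3RM(R)\qquad(I\in\cI_L,\ 1\leq R\leq L).
\end{equation}

\begin{lemma}\label{lem:M}
For every $\ve>0$ we have $M(X)\ll_\ve X^\ve$.
\end{lemma}

\begin{proof}
Let $I\in\cI_V$. For $R\geq1$, let $D(R)$ be the number of $\x\in I^4$ for which $\Lambda_\x$ contains a vector with $0<|z_i|\leq R$ for all $i$. Trivially $D(R)\leq V^4$. Suppose that $R\leq V$, and let
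\[
g=\sum_{V'\leq R}\bigl(f_{I,V'}+\overline{f_{I,V'}}\bigr),
\]
with $V'$ running over powers of $2$. Expanding the fourth power shows that $D(R)\leq\int_{\TT^2}g^4$. Hence \eqref{eq:sum} gives
\begin{equation}\label{eq:D}
D(R)\ll V^3RM(R)\qquad(1\leq R\leq V).
\end{equation}

On changing the signs of $z_3$ and $z_4$, we see that $\|f_{I,V}\|_4^4$ is at most the number of pairs $(\x,\z)$ with $\x\in I^4$, $\z\in\Lambda_\x$ and $0<|z_i|\leq2V$ for all $i$. The constant vectors $\x$ contribute $O(V^4)$.

Suppose that $\x$ is not constant, and that two linearly independent vectors $\z$ occur with it. Then both successive minima of $\Lambda_\x$ are $O(V)$, and there are $O(V^2/\det\Lambda_\x)$ choices for $\z$. By Lemma~\ref{lem:det}, such $\x$ contribute $O_\ve(X^\ve V^4)$ in total.

For any other $\x$ that occurs, the vectors $\z$ have the form $\pm j\z_0$. Here $\z_0\in\Lambda_\x$ is a fixed primitive vector with no zero coordinate, and $j$ is a positive integer with $|\z_0|\leq2V/j$. These $\x$ therefore contribute at most $2\sum_{j\leq2V}D(2V/j)$. We use the trivial bound for $j\leq2X^\ve$ and \eqref{eq:D} for larger $j$, and find that
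\[
\sum_{j\leq2V}D(2V/j)\ll X^\ve V^4+V^4M(V/X^\ve)\log X.
\]

Taking the maximum over $I$ and $V$, we arrive at
\[
M(R)\ll_\ve X^\ve+M(R/X^\ve)\log X\qquad(1\leq R\leq X).
\]
Start from $R=X$ and apply this $\lfloor1/\ve\rfloor+1$ times. The argument of $M$ is then less than $1$, so $M(X)\ll_\ve X^\ve(\log X)^{1/\ve}\ll_\ve X^{2\ve}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
We may increase $X$ so that it is a power of $2$ and at least $2$. Let $I$ be the only member of $\cI_X$. Then \eqref{eq:sum} and Lemma~\ref{lem:M} give
\[
J(X,Y)\leq\Bigl\|\sum_{V\leq Y}f_{I,V}\Bigr\|_4^4\ll X^3YM(Y)\ll_\ve X^{3+\ve}Y.\qedhere
\]
\end{proof}

\section{Uniform bounds for diagonal cubic surfaces}\label{sec:cubic}

Throughout this section, $S$ is a surface as in Theorem~\ref{thm:cubic}. We write $\y'=(y_1,y_2,y_3)$ and
\[
F(\y)=f(\y')+A_4y_4^3,\qquad f(\y')=A_1y_1^3+A_2y_2^3+A_3y_3^3.
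\]
Curves are taken to be geometrically irreducible. Each rational point $y$ is represented by a primitive vector $\y$.

\subsection{Preliminary results}

We need the following theorem of Heath-Brown~\cite[Theorem~5]{HB}: a curve of degree $e$ in $\PP^3$ has $O_{e,\ve}(B^{2/e+\ve})$ rational points of height at most $B$.

\begin{lemma}\label{lem:curves}
Let $\ve>0$.
\begin{enumerate}
\item[(i)] A curve $C\subset S$ of degree $e$ with more than $e^2$ rational points is defined over $\QQ$ and has $e\geq3$.
\item[(ii)] If $G$ is a form of degree $k$ not divisible by $F$, then $S\cap\{G=0\}$ has $O_{k,\ve}(B^{2/3+\ve})$ rational points of height at most $B$.
\item[(iii)] If $\gcd(A_1,\dots,A_4)=1$ and $\max|A_i|>6B^9$, then $N(S,B)\ll_\ve B^{2/3+\ve}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational points of $C$ lie on all its Galois conjugates, and two distinct curves of degree $e$ share at most $e^2$ points. Thus $C$ is defined over $\QQ$ in (i). It is not a line, by hypothesis. It is not a conic either, since the plane of the conic would meet $S$ in a residual line defined over $\QQ$. Part (ii) follows from (i) and Heath-Brown's theorem.

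For (iii), consider the vectors $(y_1^3,\dots,y_4^3)$ attached to the points being counted. If three of them were linearly independent, then $(A_1,\dots,A_4)$ would be proportional to their vector of signed $3\times3$ minors, giving $\max|A_i|\leq6B^9$. So they span a space of dimension at most $2$. The points then satisfy a second diagonal cubic equation, independent of $F$, and we apply (ii).
\end{proof}

The next lemma is a standard application of Taylor's formula.

\begin{lemma}\label{lem:cover}
Let $\gcd(d,3A_1A_2A_3)=1$. The vectors $\bv\in\ZZp^3$ with $d^2\mid f(\bv)$ are covered by $O_\ve(d^{1+\ve})$ sublattices of $\ZZ^3$ of index $d^3$.
\end{lemma}

\begin{proof}
The curve $f=0$ is smooth modulo each prime factor of $d$, so it has $O_\ve(d^{1+\ve})$ points in $\PP^2(\ZZ/d\ZZ)$. Sort the vectors $\bv$ by their image there, and choose a representative $\bv_0$ of each class. Any member of the class has the form $\bv=t\bv_0+d\bw$ with $\gcd(t,d)=1$, and
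\[
0\equiv f(\bv)\equiv t^2d\,\nabla f(\bv_0)\cdot\bw\pmod{d^2}.
\]
Thus $\bw$ lies in $\Gamma_0=\{\bw\in\ZZ^3:d\mid\nabla f(\bv_0)\cdot\bw\}$. This lattice has index $d$, since no prime factor of $d$ divides $\nabla f(\bv_0)$. By Euler's identity it contains $\bv_0$, necessarily as a primitive vector. Hence $\ZZ\bv_0+d\Gamma_0$ has index $d^2$ in $\Gamma_0$, and it contains the whole class.
\end{proof}

We use the $p$-adic determinant method in the following form.

\begin{lemma}\label{lem:padic}
Let $p$ be a prime and let $\mathcal V\subset\PP^3$ be defined by $c\in\{1,2\}$ forms over $\ZZ_p$. Let $\y_1,\dots,\y_n\in\ZZp^4$ be points of $\mathcal V$ with the same image in $\PP^3(\FF_p)$, at which the $c$ gradients are linearly independent modulo $p$. Let $M_1,\dots,M_n$ be forms over $\ZZ_p$ of equal degree. Let $n_j$ be the dimension of the space of $(a_1,\dots,a_n)\in\QQ_p^n$ for which the restriction of $\sum a_iM_i$ to $\mathcal V$ vanishes to order at least $j$ at $\y_1$. Then
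\[
v_p\bigl(\det(M_i(\y_h))_{1\leq i,h\leq n}\bigr)\geq\sum_{j\geq1}n_j.
\]
\end{lemma}

\begin{proof}
Scale the $\y_h$ by $p$-adic units so that one fixed coordinate equals $1$. By Hensel's lemma, $\mathcal V$ is parametrised near $\y_1$ by power series over $\ZZ_p$ in $3-c$ local parameters. These vanish at $\y_1$, and every $\y_h$ corresponds to parameter values in $p\ZZ_p$. The spaces in the statement are nested, so $\ZZ_p^n$ has a basis containing $n_j$ vectors from the $j$th space for every $j$. Passing to this basis multiplies the determinant by a unit. A row given by a power series of order at least $j$ is divisible by $p^j$, and the lemma follows.
\end{proof}

\subsection{Points in a given lattice}

The aim of this subsection is the following estimate.

\begin{lemma}\label{lem:lattice}
Assume that $\max|A_i|\leq6B^9$, and let $\Gamma\subset\ZZ^3$ be a sublattice of index $m$. The number of points $y\in S(\QQ)$ with $|\y|\leq B$ and $\y'\in\Gamma$ is
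\[
\ll_\ve B^\ve\left(B^{\frac{12}{7}}m^{-\frac47}+B^{\frac43}m^{-\frac13}+B^{\frac23}\right).
\]
\end{lemma}

We may assume that $0<\ve<1$ and that $B$ is large in terms of $\ve$. By reduction theory (see~\cite[Lemma~1]{HB}), $\Gamma$ has a basis $\bb_1,\bb_2,\bb_3$ with $|\bb_1||\bb_2||\bb_3|\gg m$, such that $\y'=\sum u_i\bb_i$ implies $u_i\ll|\y'|/|\bb_i|$. After reordering, our points therefore satisfy $|u_i|\leq R_i$, where
\begin{equation}\label{eq:box}
R_1\leq R_2\leq R_3\ll B,\qquad R_1R_2R_3\ll B^3/m.
\end{equation}
We regard $u_1,u_2,u_3$ as linear forms in $\y'$ with coefficients in $m^{-1}\ZZ$. They take integer values at our points.

By Lemma~\ref{lem:curves}(ii), there are $O_\ve(B^{2/3+\ve})$ points with $u_1y_4=0$. Let $\cS$ be the set of the other points. We may suppose that it is not empty, so that $R_1\geq1$ and $m\ll B^3$. Put
\[
Q=\max\left\{(R_1R_2R_3)^{\frac27},(R_1R_3)^{\frac13}\right\}.
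\]
Since $(R_1R_3)^2\leq R_1R_2R_3\cdot R_3$, it follows from \eqref{eq:box} that $1\leq Q\leq B$ and
\begin{equation}\label{eq:Q}
Q^2\ll B^{\frac{12}{7}}m^{-\frac47}+B^{\frac43}m^{-\frac13}.
\end{equation}

Let $P=B^\ve$, and let $t$ be the least integer with $P^t\geq QP$. Then $t\ll_\ve1$ and $P^t\leq QP^2$. Call a prime \emph{admissible} if it lies in $(P,2P]$ and does not divide $3mA_1A_2A_3A_4$. All but $O_\ve(1)$ primes in this interval are admissible. For a set $T$ of admissible primes, we partition $\cS$ into \emph{$T$-classes}: two points lie in the same class if they have the same image in $S(\FF_p)$ for every $p\in T$. If $\#T\leq t+1$, the number of $T$-classes is $O_\ve(P^{2\#T})$.

\begin{lemma}\label{lem:aux}
There is an integer $k$, depending only on $\ve$, with the following property. If $\#T=t$, then each $T$-class lies in the zero set of a form of degree $k$ that is not divisible by $F$.
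\end{lemma}

\begin{proof}
The monomials $u_1^{e_1}u_2^{e_2}u_3^{e_3}y_4^{e_4}$ of degree $k$ with $e_4\leq2$ are a basis for the forms of degree $k$ modulo $F$. Their number is $n=\frac32k(k+1)+1$. Let $\Delta\in\ZZ$ be the determinant of their values at any $n$ points of one class. It suffices to show that $\Delta=0$, since the matrix of values on the whole class then has rank less than $n$.

By symmetry, the exponents of each $u_i$ add up to at most $kn/3=k^3/2+O(k^2)$. Hence
\begin{equation}\label{eq:upper}
|\Delta|\leq n!\,(R_1R_2R_3)^{k^3/2}B^{O(k^2)}\leq n!\,Q^{7k^3/4}B^{O(k^2)}.
\end{equation}

For $p\in T$ we apply Lemma~\ref{lem:padic} with $\mathcal V=S$, which is smooth modulo $p$. The equation of the tangent plane at $\y_1$ vanishes there to order at least $2$ on $S$. Multiply its $i$th power by the forms of degree $k-i$ that vanish to order at least $j-2i$. This shows that
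\[
n_j\geq\tfrac32(k-i)^2-\tfrac12(j-2i)^2+O(k)\qquad(0\leq2i\leq j\leq2k).
\]
We take $i=0$ for $j\leq3k/2$ and $i=2j-3k$ for $3k/2<j\leq2k$. Then
\begin{align*}
\sum_{j\geq1}n_j&\geq\sum_{j\leq3k/2}\frac{3k^2-j^2}{2}+\sum_{3k/2<j\leq2k}\frac{3(2k-j)^2}{2}+O(k^2)\\
&=\left(\frac{27}{16}+\frac1{16}\right)k^3+O(k^2)=\frac74k^3+O(k^2).
\end{align*}
The product of the primes in $T$ is at least $QP$. If $\Delta\neq0$, comparison with \eqref{eq:upper} gives $P^{7k^3/4}\leq n!\,B^{O(k^2)}$, with an absolute implied constant. This is false when $k\ve$ is sufficiently large and $B$ is large in terms of $k$.
\end{proof}

Fix this $k$. We say that a curve $C\subset S$ of degree $e\leq3k$ is \emph{rich} if it contains more than $27k^2$ points of $\cS$. By Lemma~\ref{lem:curves}(i), a rich curve is defined over $\QQ$ and has $e\geq3$.

The projection $\pi:S\to\PP^2$ given by $\bu=(u_1,u_2,u_3)$ is finite of degree $3$, because $(0:0:0:1)\notin S$. For a rich curve $C$, let $G_C\in\ZZ[\bu]$ be a primitive irreducible form defining $\pi(C)$, and let $e'\leq e$ be its degree. The curve $\pi(C)$ contains more than $9k^2\geq e'^2$ points of $\pi(\cS)$. By B\'ezout's theorem, the only forms of degree $e'$ vanishing at these points are the scalar multiples of $G_C$. Cramer's rule then bounds the coefficients of $G_C$ by $B^{O_k(1)}$. For $y\in C\cap\cS$ we define the integer
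\[
\delta_C(y)=|y_4|\gcd\left(\frac{\partial G_C}{\partial u_1}(\bu),\frac{\partial G_C}{\partial u_2}(\bu),\frac{\partial G_C}{\partial u_3}(\bu)\right).
\]
There is a constant $\kappa$, depending only on $\ve$, such that
\begin{equation}\label{eq:delta}
\delta_C(y)\leq B^\kappa.
\end{equation}
Moreover $\delta_C(y)=0$ only when $\pi(y)$ is a singular point of $\pi(C)$. This happens for $O_\ve(1)$ points $y\in C\cap\cS$.

\begin{lemma}\label{lem:rich}
Let $C$ be a rich curve and let $\#T=t$. Each $T$-class contains $O_\ve(1)$ points $y\in C$ for which no prime of $T$ divides $\delta_C(y)$.
\end{lemma}

\begin{proof}
In this proof the implied constants may depend on $k$. Let $r$ be the degree of the map $C\to\pi(C)$, so that $e=re'$. Since $u_1\neq0$ on $\cS$, the irreducible form $G_C$ is not divisible by $u_1$. In the graded reverse lexicographic order with $u_3>u_2>u_1$, its leading monomial therefore has the form $u_2^\alpha u_3^\beta$, with $\alpha+\beta=e'$.

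Let $l$ be a large integer, and consider the monomials $u_1^{e_1}u_2^{e_2}u_3^{e_3}y_4^{e_4}$ of degree $l$ with
\[
e_4<r,\qquad\text{and}\qquad e_2<\alpha\ \text{ or }\ e_3<\beta.
\]
They are linearly independent on $C$. Indeed, $y_4/u_1$ generates the function field of $C$ over that of $\pi(C)$, so a relation $\sum_{j<r}y_4^jg_j(\bu)=0$ on $C$ forces $G_C\mid g_j$ for each $j$. But the leading monomial of a nonzero multiple of $G_C$ is divisible by $u_2^\alpha u_3^\beta$.

Fixing $e_4$, together with a value of $e_2<\alpha$ or of $e_3<\beta$, divides our monomials into $r(\alpha+\beta)=e$ families. Each family has $l+O(1)$ members, and only $O(1)$ monomials belong to two families. So there are $n=el+O(1)$ monomials in all. Within a family, the product of the maximal sizes of the monomials on $\cS$ is at most $(R_1R_3)^{l^2/2}B^{O(l)}$, because $R_2\leq R_3$. The determinant $\Delta$ of their values at any $n$ of the points in question thus satisfies
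\[
|\Delta|\leq n!\,(R_1R_3)^{el^2/2}B^{O(l)}\leq n!\,Q^{e^2l^2/2}B^{O(l)}.
\]
Here we used $R_1R_3\leq Q^3\leq Q^e$.

Let $p\in T$. At these points $p$ divides neither $\nabla G_C$ nor $\partial F/\partial y_4=3A_4y_4^2$. As $G_C$ does not involve $y_4$, the gradients of $F$ and $G_C$ are linearly independent modulo $p$. We may therefore apply Lemma~\ref{lem:padic} to $F=G_C=0$, with $n_j\geq n-j$. It shows that $p^{n(n-1)/2}\mid\Delta$. If $\Delta\neq0$, it follows that $P^{e^2l^2/2}\leq n!\,B^{O(l)}$, which is false for a suitable $l\ll_\ve1$ and large $B$.

Hence the points lie in the zero set of a form of degree $l$ that does not vanish identically on $C$. There are at most $el$ of them, by B\'ezout's theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
Fix a set $\cP$ of $t+\lceil\kappa/\ve\rceil$ admissible primes, and let $T$ run over its $O_\ve(1)$ subsets with $t$ elements. For each $T$ and each $T$-class, choose a form as in Lemma~\ref{lem:aux}. It cuts out at most $3k$ curves on $S$, each of degree at most $3k$, which we say are \emph{attached} to the class. For each $y\in\cS$ and each $T$, choose a curve $C_T(y)$ that is attached to the $T$-class of $y$ and passes through $y$.

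Suppose first that $C_T(y)$ varies with $T$. Any two of our subsets are linked by a chain in which one prime is exchanged at each step. Hence there are $T,T'$ with $\#(T\cup T')=t+1$ and $C_T(y)\neq C_{T'}(y)$. Once $T$, $T'$ and the $(T\cup T')$-class of $y$ are given, there are $O_\ve(1)$ possibilities for these two curves, and they meet in $O_\ve(1)$ points. This case accounts for $O_\ve(P^{2t+2})$ points.

Suppose next that $C_T(y)=C$ for every $T$. There are $O_\ve(P^{2t})$ attached curves altogether. So only $O_\ve(P^{2t})$ such points have $C$ not rich, or $C$ rich and $\delta_C(y)=0$. For any other such point, \eqref{eq:delta} shows that at most $\kappa/\ve$ primes of $\cP$ divide $\delta_C(y)$, and we can choose $T$ to avoid them. The curve $C=C_T(y)$ is attached to the $T$-class of $y$. By Lemma~\ref{lem:rich}, each choice of $T$, of a $T$-class and of a curve attached to it gives $O_\ve(1)$ points of this kind. Their total number is again $O_\ve(P^{2t})$.

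We conclude that $\#\cS\ll_\ve P^{2t+2}\leq Q^2B^{6\ve}$, and the lemma follows from \eqref{eq:Q}.
\end{proof}

\subsection{Summing over the lattices}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The greatest common divisor of the $A_i$ is coprime to $d$, so we may divide it out. By Lemma~\ref{lem:curves}(iii) we may then assume that $\max|A_i|\leq6B^9$.

Let $y\in S(\QQ)$ and put $h=\gcd(y_1,y_2,y_3)$. Since $h$ is coprime to $y_4$, we have $h^3\mid A_4$, which leaves $O_\ve(B^\ve)$ values of $h$. Put $d_h=d/\gcd(d,h^2)$. For each prime $p\mid d_h$ we have
\[
2v_p(d_h)+3v_p(h)=2v_p(d)-v_p(h)\leq v_p(A_4).
\]
Thus $d_h^2$ divides $f(\y'/h)=-A_4y_4^3/h^3$. By Lemma~\ref{lem:cover}, the vector $\y'$ lies in one of $O_\ve(d_hB^\ve)$ lattices of index $(hd_h)^3$. Lemma~\ref{lem:lattice} now shows that each value of $h$ contributes
\[
\ll_\ve B^{2\ve}d_h\left(\frac{B^{\frac{12}{7}}}{(hd_h)^{\frac{12}{7}}}+\frac{B^{\frac43}}{hd_h}+B^{\frac23}\right).
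\]
This is enough, since $d/h^2\leq d_h\leq d$ gives $h^{-12/7}d_h^{-5/7}\leq d^{-5/7}$.
\end{proof}

\section{Application to the fivefolds}\label{sec:five}

All entries of Theorem~\ref{thm:five} other than $\gamma_{2,3}$ and $\gamma_{3,2}$ are given by~\cite[Theorem~1.1]{BV}. By symmetry we may take $(a,b)=(2,3)$, so that the height is $|\x|^2|\y|$. Following~\cite[\S5.2]{BV}, let $W$ be the thin set of points at which some coordinate vanishes, or at which $c_ix_i^2/(c_jx_j^2)$ is a rational cube for some $i\neq j$. Let $U=Z(\QQ)\setminus W$. For $X,Y\geq1$, let $N(U;X,Y)$ count the points of $U$ with $|\x|\leq X$ and $|\y|\leq Y$.

When $X$ is large we use a bound of Hua type. It is~\cite[Lemma~5.2]{BV}, with the roles of $\x$ and $\y$ exchanged and the dyadic boxes summed.

\begin{lemma}\label{lem:hua}
For every $\ve>0$ we have $N(U;X,Y)\ll_\ve(XY)^\ve X^3Y^2$.
\end{lemma}

For small $X$ we appeal to Theorem~\ref{thm:cubic}.

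\begin{lemma}\label{lem:smallX}
Let $\ve>0$ and $X\leq Y^{2/3}$. Then
\[
N(U;X,Y)\ll_\ve Y^\ve\left(X^{\frac{23}{7}}Y^{\frac{12}{7}}+X^4Y^{\frac43}\right).
\]
\end{lemma}

\begin{proof}
For fixed $\x$, the equation \eqref{eq:Z} defines a diagonal cubic surface $S_\x$ with coefficients $A_i=c_ix_i^2$. Each of its $27$ lines has the form $y_i=\theta y_j$, $y_k=\theta'y_l$, where $\{i,j,k,l\}=\{1,2,3,4\}$, $\theta^3=-A_j/A_i$ and $\theta'^3=-A_l/A_k$. If $\x$ comes from a point of $U$, none of these lines is defined over $\QQ$.

The greatest common divisor of the $A_i$ divides $(x_1x_2x_3x_4)^2$, because the $c_i$ have no common factor. If $\max|c_i|>6X^8Y^9$, then Lemma~\ref{lem:curves}(iii) applies once this divisor is removed. It gives $N(U;X,Y)\ll_\ve X^4Y^{2/3+\ve}$, which is acceptable. So we may assume that $\max|c_i|\leq6X^8Y^9$.

Fix $x_1,x_2,x_3$ and put $\Pi=|3c_1c_2c_3x_1x_2x_3|$. Write $|x_4|=dw$, where $d$ is coprime to $\Pi$ and every prime factor of $w$ divides $\Pi$. Since $d\leq X\leq Y^{2/3}$, Theorem~\ref{thm:cubic} yields
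\[
N(S_\x,Y)\ll_\ve Y^\ve\left(Y^{\frac{12}{7}}d^{-\frac57}+Y^{\frac43}\right).
\]
The number of possible $w\leq X$ is at most $X^\ve\prod_{p\mid\Pi}(1-p^{-\ve})^{-1}\ll_\ve(X\Pi)^\ve$, and $X\Pi\ll Y^{O(1)}$. Also $\sum_{d\leq X}d^{-5/7}\ll X^{2/7}$. The lemma follows on summing over $x_4$ and then over $x_1,x_2,x_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
After a dyadic division of the range for $|\x|$, it is enough to prove that
\[
N(U;X,Y)\ll_\ve(X^2Y)^{\frac{12}{7}+\ve}
\]
for all $X,Y\geq1$. If $X\geq Y^{2/3}$, then $X^3Y^2\leq X^{24/7}Y^{12/7}$ and we use Lemma~\ref{lem:hua}. If $X\leq Y^{2/3}$, then $X^4Y^{4/3}\leq X^{24/7}Y^{12/7}$ and we use Lemma~\ref{lem:smallX}.
\end{proof}

\section{Application to the fourfolds}\label{sec:four}

We take $W'$ to be the thin set of~\cite[\S6.2]{BV}. It consists of the points $(x,y)\in Z'(\QQ)$ for which one of the following holds: some $x_i$, $y_j$ or $\ell_i(\y)$ is zero; the product $\ell_1(\y)\cdots\ell_4(\y)$ is a square; or $\{x\}\times\PP^2\subset Z'$. Let $U'=Z'(\QQ)\setminus W'$. For $X,Y\geq1$, let $N(U';X,Y)$ count the points of $U'$ with $|\x|\leq X$ and $|\y|\leq Y$.

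Summing~\cite[Lemmas~6.3 and~6.4]{BV} over dyadic boxes gives the following bound.

\begin{lemma}\label{lem:fibres}
For every $\ve>0$ we have
\[
N(U';X,Y)\ll_{\ve,Z'}(XY)^\ve\left(X^2Y^2+\min\left\{X^4,X^{\frac43}Y^3\right\}\right).
\]
\end{lemma}

Theorem~\ref{thm:moment} supplies a further estimate.

\begin{lemma}\label{lem:middle}
Let $\ve>0$ and $Y\leq X$. Then $N(U';X,Y)\ll_{\ve,Z'}X^{3+\ve}Y$.
\end{lemma}

\begin{proof}
There is a nontrivial relation $\lambda_1\ell_1+\dots+\lambda_4\ell_4=0$ with integer coefficients. None of the $\lambda_i$ vanishes, since any three of the forms are independent. Put $z_i=\ell_i(\y)$. The vector $\z$ determines $\y$, and $0<|z_i|\leq KY$ for a constant $K\geq1$ depending only on the forms. By \eqref{eq:Z'} we have
\[
\sum_{i=1}^4\lambda_iz_i=\sum_{i=1}^4z_ix_i^2=0.
\]
Define
\[
g(\alpha,\beta)=\sum_{0<|x|\leq KX}\ \sum_{0<|z|\leq KY}e\bigl(z(\alpha x^2+\beta)\bigr).
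\]
Each map $\beta\mapsto\lambda_i\beta$ preserves the measure on $\TT$. Orthogonality and H\"older's inequality therefore give
\[
N(U';X,Y)\leq\int_{\TT^2}\prod_{i=1}^4g(\alpha,\lambda_i\beta)\dd\alpha\dd\beta\leq\|g\|_4^4.
\]
Splitting $g$ according to the signs of $x$ and $z$, we obtain $\|g\|_4^4\leq4^4J(KX,KY)$. It remains to apply Theorem~\ref{thm:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The height is $(|\x||\y|)^2$. After a dyadic division of the range for $|\x|$, it is enough to prove that
\[
N(U';X,Y)\ll_{\ve,Z'}(XY)^{\frac{23}{11}+\ve}
\]
for all $X,Y\geq1$. If $X\leq Y$, then $X^4\leq X^2Y^2$ and Lemma~\ref{lem:fibres} suffices. If $Y\leq X\leq Y^{6/5}$, we use Lemma~\ref{lem:middle} and the inequality
\[
X^3Y=(XY)^{\frac{23}{11}}\left(\frac{X^5}{Y^6}\right)^{\frac2{11}}\leq(XY)^{\frac{23}{11}}.
\]
If $X\geq Y^{6/5}$, we return to Lemma~\ref{lem:fibres} and note that
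\[
X^{\frac43}Y^3=(XY)^{\frac{23}{11}}\left(\frac{Y^6}{X^5}\right)^{\frac5{33}}\leq(XY)^{\frac{23}{11}}.\qedhere
\]
\end{proof}

\end{document}
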